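\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\opt}{\mathrm{Opt}}

\title{A Short Proof of Full Efficiency in Large Uniform Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple way to run a combinatorial market is to sell each good in its own uniform price auction. Feldman, Immorlica, Lucier, Roughgarden and Syrgkanis proved that when $n$ bidders arrive at random and supply grows with $n$, every equilibrium of this format attains a $1-O(1/\sqrt n)$ fraction of the optimal welfare. We give a short, self-contained proof of their theorem, in which the only probabilistic estimate is the variance of a binomial random variable. The resulting bound is also stronger: it does not depend on the range of the values or of the bids.
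\end{abstract}

\section{Introduction}

Competitive markets are efficient because every buyer can obtain any bundle at the going prices. Auctions offer no such guarantee. A bidder who asks for more units raises the price she pays, and a bidder who needs several goods together may win only some of them. One expects both problems to fade when the market is large and a little noisy.

Feldman, Immorlica, Lucier, Roughgarden and Syrgkanis~\cite{FILRS} confirmed this in the main result of their work on the \emph{price of anarchy (POA)} of large games. They showed that simultaneous uniform price auctions with random arrivals are fully efficient in the limit, even for valuations with complementarities.

How much machinery does this fact require? Their proof passes through an auxiliary utility function, convergence lemmas for allocations and payments, and a quantitative central limit theorem. We show that two short lemmas and the argument of the first welfare theorem are enough.

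\subsection{Summary of Results}

\textbf{Simultaneous Uniform Price Auctions.}
Suppose that there are $m$ goods with at least $k$ units each, that a player wants at most $r\le k$ units of any good, and that each player is absent independently with probability $\delta$. We prove that the auction is $(1-\epsilon,1)$-smooth, and that every Bayes-Nash equilibrium attains a $1-\epsilon$ fraction of the expected optimal welfare, where
\begin{equation}\label{eq:eps}
\epsilon=\frac{mr^2}{2\sqrt{\delta(1-\delta)\lfloor k/r\rfloor}}.
\end{equation}
Taking $k=\Omega(n)$ with $m,r,\delta$ fixed gives Theorem~5 of~\cite{FILRS}, including its rate $1-O(1/\sqrt n)$.\footnote{All references to~\cite{FILRS} are to the arXiv version. Its appendix also writes $1-o(1/\sqrt n)$, as a paraphrase of a supply requirement of order $1/\epsilon^2$. Such a requirement yields $1-O(1/\sqrt n)$, the rate stated in their Theorem~5.}

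\medskip\noindent\textbf{Discussion of Results.}
Our main contribution is the proof, but it improves the statement in two ways. First, the bound in~\cite{FILRS} depends on an upper bound $H$ on values, an upper bound $B$ on bids, and a lower bound $\rho>0$ on the value of a nonempty bundle. None of these appears in~\eqref{eq:eps}, and we do not assume that $\rho$ exists. Second, a supply of $m^2r^5/(4\epsilon^2\delta(1-\delta))+r$ suffices for a loss of at most $\epsilon$, whereas the corresponding requirement in~\cite{FILRS} grows like $r^8$.

\subsection{Our Techniques}

The proof in~\cite{FILRS} defines an approximate utility under which a player ignores her effect on prices. It shows that this utility is smooth and remains so under random arrivals. It then shows that the approximate allocations and payments converge to the true ones at every bid profile, using two lemmas of Swinkels~\cite{Swinkels2001} for the limit and the Berry--Esseen theorem for the rate. Finally, it absorbs the additive errors into an optimum of order $n$ and invokes an extension theorem for Bayes-Nash equilibria.

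We instead bound the true utility of a single kind of bid, from one side. Two observations make this short.

The first concerns prices. A deviating player adds at most $r$ bids on a good, so she moves the price by at most $r$ ranks in the sorted list of bids. Now consider the $\lfloor k/r\rfloor$ players with the highest bids. The arrival of any one of them moves the bids near the margin by at least one rank. But among many independent arrivals, the average one has little influence on the expectation of a bounded quantity. So a move of one rank matters little. This replaces all of the convergence lemmas, and it needs no special treatment of ties.

The second concerns the size of the error. A player who bids $w$ for a unit never pays more than $w$ for it, so prices can be truncated at $w$. When $w$ is her value for the bundle she is after, the error is a small \emph{fraction} of that value. We therefore need no lower bound on the optimum.

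Together these say that each player can buy any bundle at its expected price, giving up an $\epsilon$ fraction of its value. Smoothness and the equilibrium bound both follow by summing over players.

\subsection{Related Work}

The closest work is~\cite{FILRS}, from which we take the model, the theorem, the deviation that bids the value of a bundle on each of its units, and the device of sampling the arrivals. A footnote there announces a proof for the full version that avoids approximate utilities and needs only $k\to\infty$. That weakening of the supply assumption is thus theirs. The announced argument is not in the arXiv version, and we have not seen it. We know of no other proof of the theorem.

The idea that noise makes prices insensitive to one bidder goes back to Swinkels~\cite{Swinkels2001}, who treated a single good. Cole and Tao~\cite{ColeTao} give a direct smoothness analysis of large Walrasian auctions with uncertain supply and gross substitutes valuations. Their deviation bound, like ours, has the form of value minus current prices minus an error. Hartline, Shah and vonAllmen~\cite{HSV} study first-price auctions with large supply and unit-demand bidders.

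Smoothness is due to Roughgarden~\cite{Roughgarden2009} and, for mechanisms, to Syrgkanis and Tardos~\cite{ST2013}. Deviations based on sampled types appear in~\cite{Roughgarden2012,Syrgkanis2012,ST2013}. Our equilibrium argument follows Feldman, Fu, Gravin and Lucier~\cite{FFGL} in using the fact that all types of a player face the same price distribution. Bounding a deviator's payment by a shifted order statistic is standard for uniform price auctions; see~\cite{MT}.

That the average influence of $L$ independent players is $O(1/\sqrt L)$ is well known; see Al-Najjar and Smorodinsky~\cite{AS2000} and Gradwohl et al.~\cite{GRYY}. The variance calculation in Lemma~\ref{lem:price} is the usual one for the total influence of a monotone Boolean function~\cite[Chapter~2]{ODonnell}. What we add is its application to the top $\lfloor k/r\rfloor$ bidders and to the truncated price. No result from these works is used as a black box.

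\section{Preliminaries: Random Arrivals, Equilibria and Welfare}

There are $n$ players and $m$ goods, with $k_j\ge1$ units of good $j$. Nobody has use for more than $r$ units of a good, so a \emph{bundle} is a vector $x\in\{0,\dots,r\}^m$. Player $i$ has a nondecreasing valuation $v_i$ from bundles to $[0,H]$.

Each player arrives independently with probability $1-\delta$, where $0<\delta<1$. We write $z_i\in\{0,1\}$ for the indicator that $i$ arrives. The vector $z$ is independent of the valuations and bids. A mechanism takes the bids of the players who arrive, allocates bundles to them within the supply, and charges them bounded payments. A player's utility is her value minus her payment if she arrives, and zero otherwise.

For a bid profile $b$, let $u_i(b;v_i)$ be the expected utility of player $i$ and $\rev(b)$ the expected revenue, over $z$ and any randomness in the mechanism. The expected welfare is then $\sum_i u_i(b;v_i)+\rev(b)$. Let $x^*(v,z)$ be a feasible allocation that maximizes the total value of the players who arrive. The benchmark is
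\[
\opt(v)=\E_z\Big[\sum_i z_i\,v_i\big(x_i^*(v,z)\big)\Big].
\]

In the Bayesian setting the valuations are drawn independently from arbitrary distributions. A strategy maps a player's valuation to a bid, possibly using private randomness. A \emph{Bayes-Nash equilibrium} is a strategy profile in which no player, with any valuation, can raise her expected utility by bidding differently. The POA is the supremum, over distributions and equilibria, of the ratio of $\E_v[\opt(v)]$ to the expected welfare.

\section{Smoothness in the Large}

We recall the notion that appears in the theorem. As in the proof in~\cite{FILRS}, deviations may be randomized.

\begin{defn}[Smoothness~\cite{ST2013,FILRS}]
A mechanism is \emph{$(\lambda,\mu)$-smooth} if for every valuation profile $v$ there are randomized bids $b_1^*,\dots,b_n^*$ such that, for every bid profile $b$,
\[
\sum_i \E\big[u_i(b_i^*,b_{-i};v_i)\big]\ \ge\ \lambda\,\opt(v)-\mu\,\rev(b).
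\]
A sequence of mechanisms is \emph{$(1,1)$-smooth in the large} if, for every $\epsilon>0$, all but finitely many of them are $(1-\epsilon,1)$-smooth.
\end{defn}

\subsection{Main Technique: Buying at Expected Prices}

The next definition says that a player who arrives can do almost as well as if every bundle were on offer at posted prices.

\begin{defn}[Approximate prices]
A mechanism has \emph{$\epsilon$-approximate prices} if each bid profile $b$ has a price vector $p(b)\in\mathbb{R}_+^m$ with $\rev(b)=\sum_j k_jp_j(b)$, and for every player $i$, valuation $v_i$ and bundle $x$ there is a bid $\beta(v_i,x)$ such that, for all $b$,
\begin{equation}\label{eq:buy}
u_i\big(\beta(v_i,x),b_{-i};v_i\big)\ \ge\ (1-\delta)\big[(1-\epsilon)\,v_i(x)-x\cdot p(b)\big].
\end{equation}
\end{defn}

\begin{theorem}\label{thm:welfare}
A mechanism with $\epsilon$-approximate prices is $(1-\epsilon,1)$-smooth, and each of its Bayes-Nash equilibria has expected welfare at least $(1-\epsilon)\,\E_v[\opt(v)]$.
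\end{theorem}

\begin{proof}
Write $x_i^*=x_i^*(v,z)$. Since $\Pr[z_i=1]=1-\delta$ and $x^*$ is feasible, for every $v$ and every $p\in\mathbb{R}_+^m$ we have
\begin{equation}\label{eq:sum}
\sum_i(1-\delta)\,\E_z\big[(1-\epsilon)\,v_i(x_i^*)-x_i^*\cdot p\ \big|\ z_i=1\big]\ \ge\ (1-\epsilon)\,\opt(v)-\sum_j k_jp_j .
\end{equation}

For smoothness, let player $i$ privately sample an arrival vector $\tilde z$ conditioned on $\tilde z_i=1$, and bid $b_i^*=\beta(v_i,x_i^*(v,\tilde z))$. Apply~\eqref{eq:buy}, and then~\eqref{eq:sum} with $p=p(b)$.

For an equilibrium, let $b$ be the random bid profile it generates, let $\bar p=\E[p(b)]$, and let $U_i(v_i)$ be the equilibrium utility of player $i$ with valuation $v_i$. By independence, she faces the same distribution of $b_{-i}$ whatever her valuation. She could bid $\beta(v_i,x)$, so averaging~\eqref{eq:buy} over $b$ gives
\[
U_i(v_i)\ \ge\ (1-\delta)\big[(1-\epsilon)\,v_i(x)-x\cdot\bar p\,\big]\qquad\text{for every $v_i$ and every $x$.}
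\]
By~\eqref{eq:sum}, $\sum_iU_i(v_i)+\sum_jk_j\bar p_j\ge(1-\epsilon)\,\opt(v)$ for every $v$. The expectation of the left side over $v$ is total utility plus revenue, which is the expected welfare.
\end{proof}

\section{Simultaneous Uniform Price Auctions}

For each good $j$, player $i$ submits $r$ marginal bids $b_i^{j,1}\ge\dots\ge b_i^{j,r}$ in $[0,B]$, where $B\ge H$. Among the bids of the players who arrive, the $k_j$ highest win one unit each, with ties broken by any rule. Every unit of good $j$ is sold at the highest losing bid on that good, or at zero if no bid loses.\footnote{Two conventions are implicit in the deviation used in~\cite{FILRS}, and we have made them explicit. One is that a player may bid the value of a bundle, which is the role of $B\ge H$. The other is that extra units won with zero bids do no harm, which is the role of monotonicity. If a zero bid counts as no bid, our proof applies to non-monotone valuations as well.}

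\begin{theorem}[Full Efficiency in the Limit]\label{thm:main}
Let $k=\min_jk_j\ge r$ and let $\epsilon$ be given by~\eqref{eq:eps}. The simultaneous uniform price auction with random arrivals is $(1-\epsilon,1)$-smooth, and every Bayes-Nash equilibrium attains at least a $1-\epsilon$ fraction of the expected optimal welfare.

In particular, fix $m$, $r$ and $\delta$. If $k\to\infty$ as $n\to\infty$, then the sequence of auctions is $(1,1)$-smooth in the large and its POA tends to $1$. If $k=\Omega(n)$, then the fraction attained is $1-O(1/\sqrt n)$.
\end{theorem}

By Theorem~\ref{thm:welfare}, it is enough to show that the auction has $\epsilon$-approximate prices. We define the prices, show that a shift of $r$ ranks barely changes them, and then exhibit the bid $\beta$.

\paragraph{Prices.}
Let $\theta_q^j(b,z)$ be the $q$-th highest bid on good $j$ among the players who arrive, where the list of bids is padded with zeros. Good $j$ sells at $\theta^j_{k_j+1}(b,z)$, and we set
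\[
p_j(b)=\E_z\big[\theta^j_{k_j+1}(b,z)\big].
\]
A good with a positive price sells out, so $\rev(b)=\sum_jk_jp_j(b)$.

\paragraph{Stability of Prices.}
The following lemma is the only place where we use the noise.

\begin{lemma}\label{lem:price}
For every bid profile $b$, good $j$ and number $w\ge0$,
\[
\E_z\Big[\min\big\{w,\ \theta^j_{k_j+1-r}(b,z)\big\}\Big]\ \le\ p_j(b)+\frac{\epsilon w}{mr}.
\]
\end{lemma}

\begin{proof}
Write $\theta_q(z)=\theta_q^j(b,z)$ and $f_q=\min\{w,\theta_q\}$. Let $T$ consist of the $L=\lfloor k_j/r\rfloor$ players with the highest first bids $b_i^{j,1}$, whether or not they arrive. (If $n<L$, first add players who bid zero; this changes no $\theta_q$.)

Fix $q$ with $k_j-r<q\le k_j$, and fix $i\in T$. Any bid strictly above $b_i^{j,1}$ belongs to another member of $T$, so there are at most $r(L-1)<q$ such bids. Hence $b_i^{j,1}\ge\theta_q(0,z_{-i})$, and the arrival of $i$ supplies a $(q+1)$-th bid at least this high:
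\[
\theta_q(0,z_{-i})\ \le\ \theta_{q+1}(1,z_{-i}).
\]
Since $z_i$ is independent of $z_{-i}$, we get $\E[f_q\mid z_i=0]\le\E[f_{q+1}\mid z_i=1]$, that is,
\[
\E\Big[f_q\cdot\frac{1-z_i}{\delta}\Big]\ \le\ \E\Big[f_{q+1}\cdot\frac{z_i}{1-\delta}\Big].
\]
Average this over $i\in T$, and write $\frac1L\sum_{i\in T}z_i=1-\delta+D$. The two fractions become $1-\frac D\delta$ and $1+\frac D{1-\delta}$. The variable $D$ has mean zero and variance $\delta(1-\delta)/L$, so its positive part satisfies $\E[D^+]=\frac12\E|D|\le\frac12\sqrt{\delta(1-\delta)/L}$. As $f_q$ and $f_{q+1}$ lie in $[0,w]$,
\[
\E[f_q]-\E[f_{q+1}]\ \le\ \E\Big[D\Big(\frac{f_q}{\delta}+\frac{f_{q+1}}{1-\delta}\Big)\Big]\ \le\ \frac{w\,\E[D^+]}{\delta(1-\delta)}\ \le\ \frac{w}{2\sqrt{\delta(1-\delta)L}}\ \le\ \frac{\epsilon w}{mr^2}.
\]
Sum over the $r$ values of $q$, and note that $\E[f_{k_j+1}]\le p_j(b)$.
\end{proof}

\paragraph{Buying a Bundle.}
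Given $v_i$ and $x$, let $\beta(v_i,x)$ place $x_j$ bids of $w=v_i(x)$ and $r-x_j$ bids of zero on each good $j$.

\begin{lemma}\label{lem:buy}
The bid $\beta(v_i,x)$ satisfies~\eqref{eq:buy} for every bid profile $b$.
\end{lemma}

\begin{proof}
Fix $z$ and let $c_j=\theta^j_{k_j+1-r}(b,z)$. Suppose that player $i$ is present and bids $\beta(v_i,x)$, while the others bid $b_{-i}$ and arrive according to $z_{-i}$. At most $k_j-r$ of their bids on good $j$ exceed $c_j$, and she adds $r$ bids, so the price of good $j$ is at most $c_j$. A winning bid is never below the price. Thus each of her $x_j$ bids of $w$ costs at most $\min\{w,c_j\}$ if it wins, and her remaining bids cost nothing. We claim that her utility is at least
\begin{equation}\label{eq:pointwise}
w-\sum_jx_j\min\{w,c_j\}.
\end{equation}
If all her bids of $w$ win, her value is at least $w$ and the claim follows. Otherwise one of them loses, say on good $\ell$. A losing bid is never above the price, so $\min\{w,c_\ell\}=w$. The sum in~\eqref{eq:pointwise} then includes a charge of $w$ for a unit that she does not pay for. This cancels the leading $w$, and the claim follows because her value is nonnegative.

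Now average over $z$. Her utility in this experiment has mean $u_i(\beta(v_i,x),b_{-i};v_i)/(1-\delta)$. By Lemma~\ref{lem:price} and $\sum_jx_j\le mr$, the mean of~\eqref{eq:pointwise} is at least $(1-\epsilon)\,w-x\cdot p(b)$.
\end{proof}

The auction therefore has $\epsilon$-approximate prices, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:welfare}. \qed

\end{document}
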